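\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[A short proof of the Barile--Macchia theorem]{A short proof of the Barile--Macchia theorem on the edge ideals of forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Barile and Macchia used discrete Morse theory to construct a minimal cellular resolution for the edge ideal of a forest. We give a short proof of their theorem, with the same generators and the same differentials. In each multidegree, one edge pairs off all the cells except those in a copy of a smaller multidegree. The matching property, acyclicity and minimality then follow from a single induction.
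\end{abstract}
\maketitle

\section{Introduction}

A free resolution of a monomial ideal is cellular, in the sense going back to Bayer and Sturmfels \cite{BS}, if it is read off from a labelled CW-complex. The Taylor resolution \cite{T} is always cellular, whereas the minimal one need not be \cite{V}. Batzies and Welker \cite{BW} showed how to shrink the former by means of Forman's discrete Morse theory \cite{Fo}, and in this way Barile and Macchia \cite{BM} obtained an explicit minimal cellular resolution for the edge ideal of any forest. Their proof has three separate case analyses, which show that a certain set of arrows is a matching, that it is acyclic, and that the critical cells have distinct multidegrees. Two other approaches have appeared since. Chau and Kara \cite{CK} extend the construction to an algorithm for all monomial ideals and prove that its output is acyclic. They then classify the matched cells by means of \emph{true gaps}, show that the resolution is minimal for \emph{bridge-friendly} ideals, and verify this condition for weighted oriented forests (see \cite{CHM} for rooted hypertrees). \`Alvarez Montaner, Aparicio Garc\'ia and Mafi \cite{AAM} combine the \emph{pruning} of \cite{AFG} with splitting techniques, and treat forests by a reduction that passes through edge ideals of hypergraphs.

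In this note we prove the theorem of \cite{BM}, for the very complex defined there (Theorem \ref{main}), from one elementary lemma. Fix a multidegree, that is, an induced subforest, and consider its smallest edge containing no leaf. Inserting or deleting this edge pairs off some of the cells. The remaining cells all have the same star as a connected component, and removing it gives the same problem on fewer vertices (Lemma \ref{key}). One induction now replaces all three case analyses (Proposition \ref{matching}). We need neither a general theory of the matching nor any splitting, and the only result quoted in the proof is the theorem of Batzies and Welker, which defines the differentials.

The admissible symbols, the gaps and the matching are those of \cite{BM}, and two ingredients of our argument are well known. The removal of a star at the end of a forest underlies the recursion of Jacques \cite[Chapter 9]{J} for the Betti numbers, and similar reductions give the homotopy types of complexes associated with forests \cite{EH,MT}. Matching along one element and recurring on what is left is a standard device \cite[Chapter 4]{Jo}, and is also the principle of pruning. Our contribution is the observation that the matching of \cite{BM}, although defined by gaps, has exactly this recursive structure.

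\section{Preliminaries}

Let $T$ be a forest whose $n$ vertices are the indeterminates of a polynomial ring $R$ over a field. We identify each edge with the product of its vertices, and denote by $I$ the ideal generated by the edges. Fix a total order on the vertices such that
\begin{center}
\emph{every vertex has at most one neighbour greater than itself.}
\end{center}
The orders used in \cite{BM}, in which the vertices decrease as their distance from a root increases, have this property. The edges are ordered lexicographically. Thus $ab>ac$ if and only if $b>c$, and an edge is greater than $cd$ whenever one of its vertices is greater than both $c$ and $d$.

A \emph{symbol} is a set $u$ of edges, and its \emph{length} is $|u|$. Let $V(u)$ be the set of vertices lying on these edges, so that $\lcm(u)$ is the product of the elements of $V(u)$. For a set $W$ of vertices, let $T_W$ be the subforest induced on $W$, and put
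\[
C_W=\{u \mid V(u)=W\}.
\]
An edge of $T_W$ is \emph{inner} if neither of its vertices is a leaf (a vertex of degree one) of $T_W$. Since the leaves have to be covered, an edge of $T_W$ that is not inner belongs to every symbol in $C_W$.

Let $G$ be the directed graph on the symbols with an arrow $u\to u'$ whenever $u'$ arises from $u$ by deleting one element. If this is the $j$th greatest element of $u$, put $[u:u']=(-1)^{j+1}$. Given a set $A$ of arrows, let $G^A$ be obtained from $G$ by reversing them. We call $A$ a \emph{matching} if no symbol lies on two of its arrows, \emph{acyclic} if $G^A$ has no directed cycle, and \emph{homogeneous} if $\lcm(u)=\lcm(u')$ for all $u\to u'$ in $A$. A symbol lying on no arrow of $A$ is \emph{critical}. For a directed path $\gamma$ in $G^A$, possibly of length zero, let $m(\gamma)$ be the product of the signs $[u:u']$ over its unreversed arrows and $-[u:u']$ over its reversed ones. The following holds for every monomial ideal, with its minimal generators in place of the edges.

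\begin{thm}[{\cite[Proposition 1.2, Theorem 1.3, Lemma 7.7]{BW}}]\label{BW}
Let $A$ be a homogeneous acyclic matching. Then $R/I$ has a $\Z^n$-graded cellular free resolution whose $r$th module has as a basis the critical symbols of length $r$, and whose differentials are
\begin{equation}\label{diff}
\partial_r(u)=\sum_{u\to u'}[u:u']\sum_{\substack{u''\ \mathrm{critical}\\ |u''|=r-1}}\ \sum_{\gamma}m(\gamma)\,\frac{\lcm(u)}{\lcm(u'')}\,u'',
\end{equation}
where $\gamma$ runs over the directed paths from $u'$ to $u''$ in $G^A$.
\end{thm}

\section{The resolution}

\subsection{The generators of the modules}

We begin with the definitions of \cite[Section 3]{BM}.

\begin{defn}\label{gap}
An element of a symbol $u$ is a \emph{bridge} of $u$ if each of its vertices lies on another element of $u$. Two disjoint elements $ab>cd$ of $u$ form a \emph{gap} in $u$ if $ac$ is an edge of $T$ not in $u$, and
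\begin{itemize}
\item[(G1)] no element of $u$ other than $cd$ contains $d$;
\item[(G2)] no element of $u$ smaller than $cd$ contains $b$.
\end{itemize}
In this case we call $ac$ a \emph{missing bridge} of $u$.
\end{defn}

Let $Z$ be a set of pairwise non-adjacent vertices. Join every vertex that has a neighbour in $Z$ to its smallest neighbour in $Z$, and call the resulting symbol $u_Z$. This is the outcome of steps (I)--(III) of the selection procedure in \cite{BM}. Steps (IV) and (V) amount to the following.

\begin{defn}
A symbol is \emph{$F$-admissible} if it is contained in some $u_Z$ and has no gaps.
\end{defn}

Let $B(u)$ be the set of all bridges and missing bridges of $u$. If it is not empty, we call its smallest element the \emph{pivot} of $u$, and denote it by $p(u)$. If $u\in C_W$, then every element of $B(u)$ is an inner edge of $T_W$, because both its vertices lie on other edges of $u$. In particular,
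\begin{equation}\label{base}
\text{if $T_W$ has no inner edge, then $|C_W|\le 1$ and $B(u)=\emptyset$ for $u\in C_W$.}
\end{equation}

Now suppose that $T_W$ has inner edges, and let $xz$, with $x>z$, be the smallest one. Let $\Sigma$ be the star formed by the edges of $T_W$ containing $z$, and set
\begin{gather*}
W'=W\setminus V(\Sigma),\\
P=\{u\in C_W\mid xy\in u \text{ for some } y\ne z\},\qquad Q=C_W\setminus P.
\end{gather*}

\begin{lem}\label{key}
In this situation the following hold.
\begin{itemize}
\item[1)] In $T_W$, every neighbour $w\neq x$ of $z$ is a leaf, and every neighbour $y\ne z$ of $x$ is a leaf or is greater than $z$.
\item[2)] The set $P$ is closed under inserting and deleting $xz$, and all its symbols have pivot $xz$.
\item[3)] We have $Q=\{\Sigma\cup v\mid v\in C_{W'}\}$, and $B(\Sigma\cup v)=B(v)$ for all $v\in C_{W'}$.
\end{itemize}
\end{lem}

\begin{proof}
1) Since $x$ is the only neighbour of $z$ greater than $z$, we have $w<z<x$. Hence $zw<xz$, so $zw$ is not inner and $w$ is a leaf. If $y$ is not a leaf, then $xy$ is inner, so $xy>xz$ and $y>z$.

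\smallskip
Thus every symbol in $C_W$ contains $\Sigma\setminus\{xz\}$. This set is not empty, as $z$ is not a leaf, and we fix an element $zw$ of it. For $y$ as in 1), an edge of $T_W$ containing $y$ has a vertex greater than $z$, namely $x$ or $y$. Therefore
\begin{equation}\label{above}
\text{every edge of $T_W$ containing $y$ is greater than $zw$.}
\end{equation}

2) Let $u\in P$, and let $xy\in u$ with $y\ne z$. The elements $xy$ and $zw$ of $u$ cover $x$ and $z$, so inserting or deleting $xz$ keeps us in $P$. If $xz\in u$, it is a bridge. If not, $xy>zw$ is a gap with missing bridge $xz$: condition (G1) holds because $w$ is a leaf, and (G2) holds by \eqref{above}. In both cases $B(u)$ contains the smallest inner edge $xz$, which is therefore the pivot.

\smallskip
3) A symbol $u\in Q$ must contain $xz$ in order to cover $x$, so it contains $\Sigma$. By 1) and the definition of $Q$, none of its other edges meets $V(\Sigma)$. Hence $u=\Sigma\cup v$ with $v\in C_{W'}$, and conversely every such symbol lies in $Q$.

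The star $\Sigma$ has no bridge, has no two disjoint edges, and shares no vertex with $v$. So $u$ and $v$ have the same bridges and the same gaps, unless an edge of $\Sigma$ forms a gap with an edge of $v$. Since $x$ is the only vertex of $\Sigma$ that can have a neighbour in $W'$, such a gap would consist of $xz$ and some $yt\in v$, with missing bridge $xy$. But $zw\in u$ contains $z$, and $zw<yt$ by \eqref{above}. This contradicts (G1) if $yt>xz$, and (G2) if $xz>yt$.
\end{proof}

As a first consequence we recover the description of the generators given in \cite{BM}.

\begin{prop}\label{admissible}
A symbol $u$ is $F$-admissible if and only if $B(u)=\emptyset$.
\end{prop}

\begin{proof}
Each edge of $u_Z$ has a vertex outside $Z$, which lies on no other edge of $u_Z$. So an $F$-admissible symbol has neither bridges nor gaps.

Conversely, let $u\in C_W$ with $B(u)=\emptyset$. We show by induction on $|W|$ that $u\subseteq u_Z$ for some $Z\subseteq W$. If $T_W$ has no inner edge, it is a disjoint union of stars, and we let $Z$ consist of one centre from each.\footnote{For a star with one edge, either vertex will do. So it makes no difference if leaves of $T$ are excluded from $Z$ in the components of $T$ with at least two edges, as in the examples of \cite{BM}.} Otherwise Lemma \ref{key} gives $u=\Sigma\cup v$ with $v\in C_{W'}$ and $B(v)=\emptyset$, whence $v\subseteq u_{Z'}$ for some $Z'\subseteq W'$. Put $Z=Z'\cup\{z\}$. As $z$ has no neighbour in $W'$, the vertices of $Z$ are pairwise non-adjacent and $v\subseteq u_Z$. A neighbour of $x$ in $Z'$ lies on an edge of $v$, so it is not a leaf of $T_W$. By Lemma \ref{key} 1), $z$ is thus the smallest neighbour in $Z$ of every other vertex of $\Sigma$, and $\Sigma\subseteq u_Z$.
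\end{proof}

\subsection{The complex}

Let $F_r$ be the free $R$-module on the $F$-admissible symbols of length $r$, and let
\[
A=\{\,u\cup\{p(u)\}\to u \;\mid\; B(u)\ne\emptyset,\ p(u)\notin u\,\}.
\]
This is the set of arrows used in \cite{BM}. Indeed, $p(u)\notin u$ means that some missing bridge of $u$ is smaller than all bridges of $u$ (there, $u$ is said to be of \emph{type} 1), and then $p(u)$ is the smallest missing bridge. Since both vertices of $p(u)$ lie in $V(u)$, the set $A$ is homogeneous.

\begin{prop}\label{matching}
For every $W$, the arrows of $A$ within $C_W$ form a matching, and $G^A$ has no directed cycle within $C_W$. A symbol $u\in C_W$ is critical if and only if $B(u)=\emptyset$, and there is at most one such symbol.
\end{prop}

\begin{proof}
We use induction on $|W|$. If $T_W$ has no inner edge, everything follows from \eqref{base}. Otherwise we apply Lemma \ref{key}. By 2), $A$ pairs off all the symbols in $P$, by inserting or deleting $xz$, and none of them has $B(u)=\emptyset$. By 3), the bijection $v\mapsto\Sigma\cup v$ from $C_{W'}$ to $Q$ preserves $B$, hence also the pivots and the arrows of $A$. No arrow of $A$ joins $P$ and $Q$. By induction all our assertions hold in $Q$, and it only remains to exclude a directed cycle in $C_W$ that meets $P$.

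Deleting an edge cannot lead from $Q$ to $P$, so such a cycle would lie entirely in $P$. But every arrow of $G^A$ within $P$ either inserts $xz$ or deletes an edge other than $xz$, and neither step can be undone by arrows of these two kinds.
\end{proof}

We can now prove the theorem of Barile and Macchia.

\begin{thm}\label{main}
The set $A$ is a homogeneous acyclic matching whose critical symbols are the $F$-admissible ones, and these have pairwise distinct multidegrees. The complex $(F_r,\partial_r)$, with $\partial_r$ given by \eqref{diff}, is a minimal $\Z^n$-graded cellular free resolution of $R/I$.
\end{thm}

\begin{proof}
The set $V(u)$ never grows along an arrow of $G^A$, so a directed cycle would lie within a single $C_W$. The first assertion therefore follows from Propositions \ref{matching} and \ref{admissible}, and $(F_r,\partial_r)$ is a cellular resolution by Theorem \ref{BW}. In \eqref{diff}, the critical symbols $u$ and $u''$ are distinct, so $\lcm(u)/\lcm(u'')\ne1$. Hence the resolution is minimal.
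\end{proof}

\section{Examples and further remarks}

The proof also finds the generator of a given multidegree $W$ directly. Remove the star $\Sigma$, and repeat until no inner edge is left. If the remaining forest has an isolated vertex, there is no generator. Otherwise its edges, together with the removed stars, form the only one. In particular, each multidegree carries at most one nonzero Betti number, equal to $1$, as is known from \cite{EF}.

\begin{ex}
Consider the tree from \cite[Section 4]{BM} with vertices $0>1>2>3>4>4'>5>6$ and edges $01,12,23,34,34',45,56$, and let $W$ be the set of all its vertices. There are nine symbols in $C_W$. The smallest inner edge is $45$, and it pairs off the six symbols containing $34$. Removing the star $\{45,56\}$ leaves the path $01,12,23,34'$. Its smallest inner edge $23$ pairs off the two remaining symbols containing $12$. Removing the star $\{23,34'\}$ leaves the edge $01$. So the $F$-admissible symbol of multidegree $W$ is $\{01,23,34',45,56\}$.
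\end{ex}

\begin{rem}
The pruning algorithm of \cite{AFG} runs through the generators, and at each step matches the unmatched symbols that have the same least common multiple and differ only by the current generator. If the edges are taken in increasing order, its output is exactly $A$. Indeed, only inner edges can produce pairs in $C_W$. The first of them, $xz$, pairs off $P$, and the later ones act on $Q$ as they do on $C_{W'}$. So for forests the resolution of \cite{BM} is a pruned resolution.
\end{rem}

If one asks only for some minimal cellular resolution, the same induction applies to the facet ideal of a simplicial forest, that is, to the ideal generated by the products of the vertices of its facets. The corresponding statement on Betti numbers is due to Erey and Faridi \cite{EF}. We use the following property \cite[Corollary 3.4]{HHTZ}: every non-empty set $D$ of facets of a simplicial forest contains a \emph{good leaf}, a facet $H$ such that the sets $H\cap H'$, for $H'\in D$, form a chain under inclusion.

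\begin{prop}
The facet ideal of a simplicial forest has a minimal cellular resolution.
\end{prop}

\begin{proof}
For a set $D$ of facets and a set $U$ of vertices, let $C(D,U)$ consist of the subsets of $D$ whose union contains $U$. We claim that $C(D,U)$ has an acyclic matching with at most one critical element. This is clear for $D=\emptyset$. Otherwise let $H$ be a good leaf of $D$, let $P$ be the set of all $u\in C(D,U)$ such that $u\setminus\{H\}$ still covers $U$, and let $Q$ be its complement. Pair off $P$ by inserting or deleting $H$.

If $H\cap U=\emptyset$, then $Q$ is empty. If not, the chain condition shows that a subset of $D$ covers $H\cap U$ only if one of its members contains $H\cap U$. Hence
\[
Q=\{\{H\}\cup v\mid v\in C(D',U\setminus H)\},\qquad D'=\{H'\in D\mid H'\not\supseteq H\cap U\},
\]
and we match $Q$ by induction on $|D|$. In both cases acyclicity follows as in Proposition \ref{matching}, which proves the claim.

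The symbols of multidegree $W$ form the set $C(D,W)$, where $D$ consists of the facets contained in $W$. We conclude as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
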